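\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}

\title{Exact error of optimally weighted Monte Carlo integration\\ in tensor product Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study integration from $n$ independent uniform points, with the best possible weights, in the periodic Sobolev space of mixed smoothness $s>1/2$ in dimension $d\ge2$. In isotropic Sobolev spaces such points are known to be as good as the best designed ones. We show that this is false for mixed smoothness. The worst-case error is asymptotic to an explicit constant times $n^{-s}(\log n)^{s(d-1)}$, whereas designed points achieve $n^{-s}(\log n)^{(d-1)/2}$. The squared error is asymptotic to the smoothing parameter at which a tensor product smoothing spline has $n$ degrees of freedom. The proof also shows that a classical approximation to Gaussian process learning curves is asymptotically exact for these kernels. The lower bound extends to every bounded sampling density, and has a counterpart for the mean squared error. As an application, the least $L_2$ discrepancy obtainable by reweighting $n$ random points has order $(\log n)^{d-1}/n$.
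\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 65D32, 62G08; secondary 41A63, 11K38.

\noindent\textit{Key words and phrases.} Bayesian quadrature, discrepancy, effective dimension, mixed smoothness, random knots, smoothing spline ANOVA.

\section{Introduction}\label{sec:intr}

In numerical integration, the nodes are often supplied by a random sample and only the weights can be chosen. Equal weights give the Monte Carlo rate $n^{-1/2}$. Weights adapted to the smoothness of the integrand do much better, and they are the basis of Bayesian Monte Carlo \cite{rg03,briol19}. A basic question is whether anything is then lost by having random nodes in place of designed ones; see the surveys \cite{hknpu20,su23}. For isotropic Sobolev spaces the answer is known. Reference \cite{ego19} obtained the optimal rate up to a logarithm on closed manifolds, and \cite{ks24} proved on convex domains that independent uniform points attain the optimal order itself.

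Isotropic rates deteriorate quickly with the dimension. Multivariate integration is therefore mostly studied in tensor product Sobolev spaces, also called spaces of mixed smoothness, which are the spaces of smoothing spline ANOVA \cite{gu02}. With smoothness $s>1/2$ in each of $d$ variables, the smallest worst-case error of an $n$-point rule has order
\begin{equation}\label{eq:opt}
n^{-s}(\log n)^{(d-1)/2};
\end{equation}
see \cite{frolov76,byk85} and Chapter 8 of \cite{dtu18}. Reference \cite{oet17} studied optimally weighted random points in these spaces and observed the main rate $n^{-s}$ numerically. The results of \cite{bach17,ku21,ull20} give an upper bound of order $n^{-s}(\log n)^{sd}$. To our knowledge, no lower bound of larger order than (\ref{eq:opt}) has been proved for random points. It has thus remained open whether they are optimal, and what their error is if they are not.

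A related question concerns learning curves. The squared worst-case error is the posterior variance of the integral under a Gaussian process prior. Reference \cite{sh02} derived heuristic approximations to such variances from the eigenvalues of the kernel alone. Formulas of this type have been proved when quadratic forms in the feature vector concentrate \cite{bz08,cm24,ms24}. That assumption is not suited to a fixed kernel in a fixed dimension, and we shall see that the formula is wrong when $d=1$.

We answer these questions for every $d\ge2$ and $s>1/2$. Put
\begin{equation}\label{eq:h}
h_n=(\log n)^{d-1}/n .
\end{equation}
The results have three parts: (i) the error of optimally weighted uniform points is asymptotic to an explicit multiple of $h_n^s$, so that they miss (\ref{eq:opt}) by the factor $(\log n)^{(s-1/2)(d-1)}$; (ii) the learning curve formula is asymptotically exact, uniformly over frequencies; and (iii) the lower bound persists for bounded sampling densities and nonperiodic integrands, and has an analogue for the mean squared error. The main point is the lower bound, together with the constant. An upper bound of order $h_n^s$ can also be extracted from the multilevel method of \cite{krieg19}.

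Our approach comes from the analysis of penalized Cox regression by Du, Ma and Liang \cite{dml10}. They restrict a smoothing spline to the span of kernel sections at random knots, and observe that whatever is lost is a function vanishing at the knots. Such functions are controlled by diagonalizing the squared error $V$ and the roughness penalty $J$ together, and measuring them in the norm $V+\lambda J$. The eigenvalues $\rho_\nu$ then enter through the effective dimension $\sum_\nu(1+\lambda\rho_\nu)^{-1}$. This device goes back to \cite{gu02,kg04}; see \cite{em15,meng20} for other ways of choosing the knots. In \cite{dml10} the knots far outnumber the effective dimension, and functions vanishing at them are negligible. We work at the value of $\lambda$ for which the two numbers agree, and determine how large the integral of such a function can be.

Section \ref{sec:meth} describes the setting (Section \ref{ssec:set}), the delete-one identities used in the proofs (Section \ref{ssec:loo}), the asymptotic results (Section \ref{ssec:asym}) and some of their consequences (Section \ref{ssec:misc}). Section \ref{sec:ex} treats discrepancy as an example, and Section \ref{sec:disc} discusses what remains open. The proofs are in the Appendix.

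\section{Method}\label{sec:meth}

Let $\T^d$ be the unit cube with opposite faces identified. For $\nu\in\Z^d$, write $\phi_\nu(x)=e^{2\pi i\nu\cdot x}$ and $|\nu|_\times=\prod_{l}\max(1,|\nu_l|)$, and let $f_\nu=\int f\overline{\phi_\nu}$. Define
\[
V(f)=\int|f|^2=\sum_\nu|f_\nu|^2,\qquad J(f)=\sum_\nu\rho_\nu|f_\nu|^2,
\]
where $\rho_\nu=\rho_{-\nu}\asymp|\nu|_\times^{2s}$. For the standard choice $\rho_\nu=|\nu|_\times^{2s}$ we write $J_s$. The space $\cH=\{f:J(f)<\infty\}$ is the periodic Sobolev space of mixed smoothness $s$. With squared norm $J$, it has the real reproducing kernel $K(x,y)=\sum_\nu\rho_\nu^{-1}\phi_\nu(x-y)$.

\subsection{Quadrature with random knots}\label{ssec:set}

Let $W_1,W_2,\ldots$ be independent random points, and let
\[
\cN_n=\{f\in\cH:f(W_1)=\cdots=f(W_n)=0\}.
\]
This is the orthogonal complement of the span of $K(\cdot,W_1),\ldots,K(\cdot,W_n)$. Orthogonal projection shows that the error of the best weights is
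\begin{equation}\label{eq:en}
e_n=\min_{w\in\mathbb R^n}\sup_{J(f)\le1}\Bigl|\int f-\sum_{i=1}^n w_if(W_i)\Bigr|
=\sup\Bigl\{\Bigl|\int f\Bigr|:f\in\cN_n,\ J(f)\le1\Bigr\}.
\end{equation}
Nonlinear rules do no better, since $f$ and $-f$ give the same data when $f\in\cN_n$. The value of $e_n$ is the same for real and complex $f$. More generally, put
\[
R_{n,\nu}=\sup\{|f_\nu|^2:f\in\cN_n,\ J(f)\le1\},\qquad
v_n(x)=\sup\{|f(x)|^2:f\in\cN_n,\ J(f)\le1\}.
\]
These are the conditional variances of $f_\nu$ and $f(x)$, given $f(W_1),\ldots,f(W_n)$, when $f$ is a centered Gaussian process with covariance $K$. They decrease with $n$. We have $R_{n,0}=e_n^2$ and $R_{n,\nu}\le1/\rho_\nu$. Expansion in an orthonormal basis of $\cN_n$ gives $\sum_\nu R_{n,\nu}=\int v_n$.

Finally, define the effective dimension $N(\lambda)$ and its inverse $\lambda_t$ by
\begin{equation}\label{eq:N}
N(\lambda)=\sum_\nu\frac1{1+\lambda\rho_\nu},\qquad N(\lambda_t)=t\quad(t>0).
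\end{equation}

\subsection{Delete-one identities}\label{ssec:loo}

Let the points be uniform, so that they are almost surely distinct. Let $K_m$ be the reproducing kernel of $\cN_m$, and put
\[
v=v_m(W_{m+1})=K_m(W_{m+1},W_{m+1})>0,\qquad g=K_m(\cdot,W_{m+1})/\sqrt v .
\]
The function $g$ is real, $J(g)=1$, and $g$ spans $\cN_m\ominus\cN_{m+1}$. Hence
\begin{equation}\label{eq:upd}
K_{m+1}(x,y)=K_m(x,y)-g(x)g(y),\qquad R_{m,\nu}-R_{m+1,\nu}=|g_\nu|^2 .
\end{equation}
Let $c_{m,\nu}$ be the projection of $\phi_\nu/\rho_\nu$ on $\cN_m$. It represents the functional $f\mapsto f_\nu$ on $\cN_m$, and its own $\nu$th coefficient is $R_{m,\nu}$. Set $\xi_\nu=\phi_\nu(W_{m+1})\overline{c_{m,\nu}(W_{m+1})}$. Since $g_\nu=\overline{c_{m,\nu}(W_{m+1})}/\sqrt v$,
\begin{equation}\label{eq:xi}
E(\xi_\nu\mid W_1,\ldots,W_m)=R_{m,\nu},\qquad |\xi_\nu|^2/v=R_{m,\nu}-R_{m+1,\nu}.
\end{equation}

Write $v^{(i)}$, $g^{(i)}$ and $\xi^{(i)}_\nu$ for the same objects when $W_i$ is treated as the last of the $m+1$ points. The function $g^{(i)}/\sqrt{v^{(i)}}$ is orthogonal to $\cN_{m+1}$, equals one at $W_i$, and vanishes at the other points. The projection of $\phi_\nu$ on $\cN_{m+1}^\perp$ is therefore $\sum_i\phi_\nu(W_i)g^{(i)}/\sqrt{v^{(i)}}$. Taking its $\nu$th coefficient gives
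\begin{equation}\label{eq:loo}
1-\rho_\nu R_{m+1,\nu}=\sum_{i=1}^{m+1}\frac{\xi_\nu^{(i)}}{v^{(i)}} .
\end{equation}

If the denominators in (\ref{eq:loo}) could be replaced by their mean, then (\ref{eq:xi}) would give $ER_{m,\nu}\approx(\rho_\nu+m/Ev)^{-1}$. Summing over $\nu$ would then identify $Ev/m$ with $\lambda_m$. This is the usual route to formulas of Marchenko--Pastur type \cite{bz08}, and the difficulty is to justify the replacement. Two features of dimension $d\ge2$ make it possible. First, each point is the center of many boxes of equal volume that hardly overlap. These give nearly independent chances of separating the point from the others, so $v$ is rarely small. Second, the $L_4$ Sobolev inequality does not carry the logarithm present in $N(\lambda)$. This limits the influence of any one point, so $v$ concentrates.

\subsection{Asymptotic results}\label{ssec:asym}

Conditions A1--A3 are listed in the Appendix. The first restates the assumptions on $d$, $s$ and $\rho_\nu$, the second asks for uniform points, and the third only for a bounded density.

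\begin{theorem}\label{th:exact}
Under conditions A1 and A2, as $n\to\infty$,
\[
\sup_{\nu\in\Z^d}E\bigl|(\rho_\nu+\lambda_n^{-1})R_{n,\nu}-1\bigr|\to0
\quad\text{and}\quad
\sup_{x\in\T^d}E\Bigl|\frac{v_n(x)}{n\lambda_n}-1\Bigr|\to0 .
\]
In particular, $E|e_n^2/\lambda_n-1|\to0$, and $\lambda_n\asymp h_n^{2s}$. If $J=J_s$, then in mean square
\begin{equation}\label{eq:const}
\frac{e_n}{n^{-s}(\log n)^{s(d-1)}}\longrightarrow
\left\{\frac{2^{d-1}\pi}{(d-1)!\,s\sin(\pi/(2s))}\right\}^{s}.
\end{equation}
\end{theorem}

Since $s>1/2$, the ratio of $e_n$ to the optimal error (\ref{eq:opt}) tends to infinity in probability. The limit $n\lambda_n$ of the prediction variance is the noiseless form of the ``lower continuous'' approximation of \cite{sh02}.

The next theorem gives the lower bound in a form that does not depend on periodicity or on uniformity of the points.

\begin{theorem}\label{th:fool}
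Let $d\ge2$, assume condition A3, and fix an integer $k\ge1$. There are constants $c,C>0$ such that, for all large $n$, the following holds with probability at least $1-e^{-c\sqrt n}$. There is a real function $F$, with compact support in $(0,1)^d$, for which
\[
F(W_1)=\cdots=F(W_n)=0,\qquad\int F=1,\qquad (V+h_n^{2k}J_k)(F)\le C .
\]
\end{theorem}

The classical proof of the lower bound in (\ref{eq:opt}) places bumps in empty boxes of volume of order $1/n$; see \cite{dtu18}. The function $F$ instead oscillates on boxes of volume $h_n$, which typically contain about $(\log n)^{d-1}$ points.

\begin{corollary}\label{cor:low}
Under conditions A1 and A3 there is $c>0$ such that, for all large $n$:
\begin{enumerate}
\item[(i)] $\rmP(e_n\ge c\,h_n^s)\ge1-e^{-c\sqrt n}$;
\item[(ii)] every estimator $\hat I$ based on $(W_i,f(W_i))$, $i\le n$, randomized or not, satisfies
\[
\sup_{J(f)\le1}E\Bigl(\hat I-\int f\Bigr)^2\ge c\,n^{-2s-1}(\log n)^{2s(d-1)} .
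\]
\end{enumerate}
\end{corollary}

For uniform points the order in (ii) is attained by the method of \cite{krieg19}. Suitably dependent random points attain the mean squared error $O(n^{-2s-1})$ for integer $s$ \cite{ull17}. Independence therefore has a cost under this criterion too.

\subsection{Miscellaneous issues}\label{ssec:misc}

\subsubsection{Other function classes}
The function $F$ has compact support in the open cube. Corollary \ref{cor:low}(i) thus holds for the nonperiodic spaces as well, with or without zero boundary conditions. Theorem \ref{th:fool} can also be applied to any $r\ge2$ of the coordinates. This gives the lower bound $c\,n^{-s}(\log n)^{s(r-1)}$ for any ANOVA model that contains all functions of those coordinates with mixed smoothness $s$.

\subsubsection{Selecting nodes from a pool}
Many algorithms draw $n$ independent points and then keep $q\le n$ of them. Discarding a point amounts to giving it weight zero, so Corollary \ref{cor:low}(i) applies to all of them. To reach the optimal order for $q$ nodes, such an algorithm needs a pool of size
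\[
n\ge c\,q(\log q)^{(d-1)(1-1/(2s))}.
\]

\subsubsection{The univariate case}
The assumption $d\ge2$ is needed in Theorem \ref{th:exact}. Take $d=1$ and $J=J_1$, and let $\ell_1,\ldots,\ell_n$ be the gaps between the points. Maximizing (\ref{eq:en}) by a parabola on each gap gives $e_n^2=b/(1+b)$, where $b=(\pi^2/3)\sum_i\ell_i^3$. Since $n^2\sum_i\ell_i^3\to6$ in probability, $n^2e_n^2\to2\pi^2$. On the other hand, $n^2\lambda_n\to\pi^2$.

\section{Example}\label{sec:ex}

For real weights $w=(w_1,\ldots,w_n)$, the discrepancy function of the sample is
\[
\Delta_w(y)=\sum_{i=1}^n w_i1\{W_i\le y\}-y_1\cdots y_d,\qquad y\in[0,1]^d,
\]
where the inequality is coordinatewise. For designed points the least $L_2$ norm of the discrepancy has order $(\log n)^{(d-1)/2}/n$ \cite{roth54,roth80}. For random points with equal weights the order is $n^{-1/2}$. Reference \cite{dfgr19} showed that discarding a fraction of the points, even online, reduces this to a power of $\log n$ divided by $n$. The following result limits what any such procedure can do.

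\begin{corollary}\label{cor:disc}
Let $d\ge2$ and assume condition A2. There are $c,C>0$ such that, for all large $n$,
\[
\rmP\Bigl(\min_w\|\Delta_w\|_2\ge c\,h_n\Bigr)\ge1-e^{-c\sqrt n}
\quad\text{and}\quad
E\min_w\|\Delta_w\|_2^2\le Ch_n^2 .
\]
\end{corollary}

The exponent of the logarithm is exactly twice that for designed points. Moreover, with probability one, for all large $n$, every thinning or reweighting of the first $n$ points has star discrepancy at least $c(\log n)^{d-1}/n$. This holds even if the weights may be negative and are chosen after all the points are seen.

\section{Discussion}\label{sec:disc}

Independent uniform points with optimal weights are not of optimal order for integration in tensor product Sobolev spaces. Their squared error is governed by a single equation, $N(\lambda_n)=n$. In this sense, exact values at $n$ random points carry the information of a smoothing spline with $n$ degrees of freedom.

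The constant in (\ref{eq:const}) is proved only for periodic spaces and uniform points. Our bound on the relative variance of $v_n(x)$ decays like $(\log n)^{-(d-1)}$, so we make no claim that the constant is accurate at practical sample sizes. Condition A3 also matters. A sampling distribution that changes with $n$ may concentrate on a designed point set, and our lower bound does not cover that case.

Two further questions remain. The first is the order of the error when smoothness is measured in $L_p$ with $p\ne2$. The second is the exact order of the star discrepancy after reweighting, for which Corollary \ref{cor:disc} gives only a lower bound.

\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}
\setcounter{equation}{0}

The conditions are as follows.
\begin{enumerate}
\item[A1.] $d\ge2$, $s>1/2$, $\rho_\nu=\rho_{-\nu}$, and $\rho_\nu/|\nu|_\times^{2s}$ is bounded away from zero and infinity.
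\item[A2.] The points $W_i$ are independent and uniform on the unit cube.
\item[A3.] The points $W_i$ are independent, with a common density bounded by a constant $C_0$.
\end{enumerate}
The constants $c$ and $C$ may change from line to line and never depend on $n$ or $\nu$. Bounds are asserted for all sufficiently large sample sizes. Under A2 the law of $v_m(x)$ does not depend on $x$, by translation invariance. It is therefore also the law of $v=v_m(W_{m+1})$. We write $\bar v_m=Ev_m(x)$.

We first record the eigenvalue calculations. The classical asymptotics for the $d$-fold divisor function give
\begin{equation}\label{eq:count}
D(T):=\#\{\nu:|\nu|_\times\le T\}\sim\frac{2^d}{(d-1)!}\,T(\log T)^{d-1}.
\end{equation}
Put $T=\lambda^{-1/(2s)}$. Summation over dyadic ranges of $|\nu|_\times$ shows that, as $\lambda\to0$, both $N(\lambda)$ and
\[
-\lambda N'(\lambda)=\sum_\nu\frac{\lambda\rho_\nu}{(1+\lambda\rho_\nu)^2}
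\]
have order $D(T)$. These are the sums used in \cite{dml10}, with the logarithm retained. Consequently, for large $t$ and $t'$,
\begin{equation}\label{eq:lam}
\lambda_t\asymp h_t^{2s},\qquad|\log(\lambda_t/\lambda_{t'})|\le C|\log(t/t')| .
\end{equation}
If $J=J_s$, then $N(\lambda)=\int_0^\infty D(uT)\,d\{-(1+u^{2s})^{-1}\}$. By (\ref{eq:count}) and dominated convergence,
\begin{equation}\label{eq:Nexact}
\frac{N(\lambda)}{D(T)}\to\int_0^\infty\frac{du}{1+u^{2s}}=\frac{\pi/(2s)}{\sin(\pi/(2s))}.
\end{equation}

The first lemma gives upper bounds. Its opening step is a standard delete-one bound for ridge regression; compare \cite{mr22}.

\begin{lemma}\label{lem:up}
Under A1 and A2, let $Q_n=E\iint K_n(x,y)^2\,dx\,dy$. Then
\[
Ev_n(x)^2\le C(n\lambda_n)^2,\qquad ER_{n,\nu}\le\frac{C}{\rho_\nu+\lambda_n^{-1}},\qquad Q_n\le Cn\lambda_n^2 .
\]
Moreover, the function $g$ in (\ref{eq:upd}) satisfies $EV(g)^2\le Q_m-Q_{m+1}$.
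\end{lemma}

\begin{proof}
Let $\mathbf K$ be the Gram matrix of $W_1,\ldots,W_{m+1}$, and let $\tau>0$. Since $v^{(i)}=\min\{a^T\mathbf Ka:a_i=1\}$,
\[
1/[(\mathbf K+\tau)^{-1}]_{ii}=\min\{a^T(\mathbf K+\tau)a:a_i=1\}\ge v^{(i)}+\tau .
\]
The matrix $\mathbf K$ has the same nonzero eigenvalues as the operator $\sum_iK(\cdot,W_i)\otimes K(\cdot,W_i)$ on $\cH$. In the orthonormal basis $\rho_\nu^{-1/2}\phi_\nu$, this operator has diagonal entries $(m+1)/\rho_\nu$. Concavity of $z\mapsto z/(z+\tau)$ therefore gives
\[
\sum_{i=1}^{m+1}\frac{v^{(i)}}{v^{(i)}+\tau}\le\operatorname{tr}\{\mathbf K(\mathbf K+\tau)^{-1}\}\le N\Bigl(\frac{\tau}{m+1}\Bigr).
\]
Take $\tau=\tau_m=(m+1)\lambda_{(m+1)/4}$. Exchangeability and Markov's inequality give $\rmP(v_m(x)>\tau_m)\le1/2$.

For $1\le j\le n$, choose $j$ disjoint blocks of $\lfloor n/j\rfloor$ points. The value $v_n(x)$ is at most the value computed from any one block, and the blocks are independent. Also $\tau_{\lfloor n/j\rfloor}\le Cj^{2s-1}n\lambda_n$ by (\ref{eq:lam}). Hence
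\[
\rmP\{v_n(x)>Cj^{2s-1}n\lambda_n\}\le2^{-j}.
\]
For $j>n$ this holds trivially after enlarging $C$, because $v_n(x)\le K(x,x)$. The first bound follows.

Write $r_m=ER_{m,\nu}$. By (\ref{eq:xi}) and the Cauchy--Schwarz inequality, $r_m^2\le(r_m-r_{m+1})\bar v_m$. Thus $1/r_{m+1}-1/r_m\ge1/\bar v_m$. We have $1/r_0=\rho_\nu$, and $\bar v_m\le Cn\lambda_n$ for $n/2\le m<n$. Summation gives $1/r_n\ge\rho_\nu+c/\lambda_n$.

Finally, $K_{m+1}$ is positive semidefinite, so (\ref{eq:upd}) gives
\[
\iint K_m^2-\iint K_{m+1}^2=2\iint K_{m+1}(x,y)g(x)g(y)\,dx\,dy+V(g)^2\ge V(g)^2 .
\]
This proves the last assertion. The definition of $g$ gives $Q_m=E\{vV(g)\}$, whence $Q_m^2\le(Q_m-Q_{m+1})Ev^2$. As before, $1/Q_{m+1}-1/Q_m\ge1/Ev^2$, and summation gives $1/Q_n\ge c/(n\lambda_n^2)$.
\end{proof}

The second lemma is the source of all our lower bounds. It shows that a typical point can be separated from the others at the cost suggested by a dimension count. For an integer $k\ge1$ we shall use the equivalence
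\begin{equation}\label{eq:der}
J_k(u)\asymp\sum_{\alpha\in\{0,\ldots,k\}^d}V(\partial^\alpha u).
\end{equation}

\begin{lemma}\label{lem:card}
Let $d\ge2$, assume A2, and fix an integer $k\ge1$. For $i\le n+1$, let
\[
Z_i=n\min\{(V+h_n^{2k}J_k)(u):u(W_i)=1,\ u(W_j)=0\text{ for }j\le n+1,\ j\ne i\}.
\]
There are events $G_n$, determined by $W_1,\ldots,W_{n+1}$ and invariant under their permutations, such that $\rmP(G_n)\to1$ and $E(Z_i^21_{G_n})\le C$.
\end{lemma}

\begin{proof}
Put $\gamma=1/(8k)$ and $\epsilon=\gamma/(4k)$. By symmetry and translation invariance, it is enough to consider $Z=Z_{n+1}$ with $W_{n+1}=0$. All boxes below are centered at the origin and have sides of length one in coordinates $3,\ldots,d$. Fix a smooth real function $\chi$ with compact support in $(-1/2,1/2)^d$ and $\chi(0)=1$.

\medskip\noindent\textit{A crude bound.}
Fix an integer $p\ge(1+\epsilon)/\epsilon$. For $0\le l\le p$, let $A_l$ be the box whose first two sides are
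\[
n^{-(1+\epsilon)l/p}\quad\text{and}\quad n^{-(1+\epsilon)(p-l)/p}.
\]
Call the origin \textit{isolated} if some $A_l$ contains none of $W_1,\ldots,W_n$. In that case we may take for $u$ the function $\chi$ rescaled to this box, which has volume $n^{-1-\epsilon}$. By (\ref{eq:der}),
\begin{equation}\label{eq:crude}
Z\le Cn^{-\epsilon}\{1+h_n^{2k}n^{2k(1+\epsilon)}\}\le Cn^{(2k-1)\epsilon}(\log n)^{2k(d-1)} .
\end{equation}

For any point, the indices $l$ for which it belongs to $A_l$ form an interval. Suppose the origin is not isolated. Choose a sample point in $A_0$, pass to the first box that does not contain it, choose a sample point there, and continue. This partitions $\{0,\ldots,p\}$ into intervals, with a different sample point lying in all the boxes of each interval. For an interval of $b$ indices, the expected number of sample points in all its boxes is
\[
n\cdot n^{-(1+\epsilon)(1+(b-1)/p)}\le n^{-(1+\epsilon)b/p},
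\]
by the choice of $p$. There are $2^p$ partitions, and the sizes $b$ sum to $p+1$. The origin thus fails to be isolated with probability at most $2^pn^{-1-\epsilon}$.

Let $G_n$ be the event that each of the $n+1$ points is isolated from the others, using the boxes translated to that point. Then $\rmP(G_n^c)\le Cn^{-\epsilon}$.

\medskip\noindent\textit{One box.}
Let $\tilde n$ be Poisson with mean $2n$ and independent of the points. Using a continuation of $W_1,\ldots,W_n$ by fresh uniform points, let $\Xi$ consist of the first $\tilde n$ points. This is a Poisson process, and it contains $W_1,\ldots,W_n$ except with probability $e^{-cn}$.

Let $B$ be a box of volume $n^{\gamma-1}$ with all sides at most one. Rescale $B$ to $[-1/2,1/2)^d$, regarded as a torus. The image $S$ of $\Xi\cap B$ is a homogeneous Poisson process with mean size $2n^\gamma$. For $t\ge1$, put
\[
T=t\,n^\gamma/(\log n)^{d-1},\qquad D=D(T).
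\]
By (\ref{eq:count}), $D\ge ctn^\gamma$. Consider the trigonometric polynomials $\varphi$ with frequencies $|\nu|_\times\le T$, and let
\[
q_S(z)=\sup\{|\varphi(z)|^2:\varphi=0\text{ on }S,\ V(\varphi)\le1\}.
\]
We have $q_S\le D$. The integral of $q_S$ is the dimension of the subspace vanishing on $S$, which is at least $D-|S|$. Translation invariance gives $E\{D-q_S(0)\}\le2n^\gamma$, and so
\begin{equation}\label{eq:onebox}
\rmP\{q_S(0)<D/2\}\le4n^\gamma/D\le C/t .
\end{equation}
If $q_S(0)\ge D/2$, there is a polynomial $\varphi$ vanishing on $S$ with $\varphi(0)=1$ and $V(\varphi)\le2/D$. Let $u$ be $\chi\varphi$ rescaled to $B$ and extended by zero. For $\alpha\in\{0,\ldots,k\}^d$ we have $V(\partial^\alpha\varphi)\le CT^{2k}V(\varphi)$. Since $T/|B|=t/h_n$, the Leibniz rule and (\ref{eq:der}) give
\begin{equation}\label{eq:cost}
n(V+h_n^{2k}J_k)(u)\le\frac{Cn|B|}{D}\bigl\{1+h_n^{2k}(T/|B|)^{2k}\bigr\}\le C_1t^{2k-1}.
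\end{equation}

\medskip\noindent\textit{Several boxes.}
For $0\le l<4k$, let $B_l$ be the box whose first two sides are $n^{-2\gamma l}$ and $n^{-1+\gamma+2\gamma l}$. Each has volume $n^{\gamma-1}$ and sides at most one. Any two intersect in volume at most $n^{-1-\gamma}$. Let $O$ be the union of the pairwise intersections, and set
\[
\Omega=\{\tilde n\ge n,\ \Xi\cap O=\varnothing\},\qquad\text{so that}\quad\rmP(\Omega^c)\le Cn^{-\gamma}.
\]
Let $S_l$ be the image of $\Xi\cap(B_l\setminus O)$ under the rescaling of $B_l$. The sets $B_l\setminus O$ are disjoint, so the $S_l$ are independent. Removing points can only increase $q_S(0)$, so (\ref{eq:onebox}) holds for each $S_l$. On $\Omega$, by (\ref{eq:cost}), the inequality $Z>C_1t^{2k-1}$ forces $q_{S_l}(0)<D/2$ for every $l$. Therefore
\[
\rmP(Z>C_1t^{2k-1},\ \Omega)\le(C/t)^{4k}\qquad(t\ge1).
\]
As $4k>2(2k-1)$, it follows that $E(Z^21_\Omega)\le C$. By (\ref{eq:crude}),
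\[
E(Z^21_{G_n\setminus\Omega})\le Cn^{(4k-2)\epsilon-\gamma}(\log n)^{4k(d-1)}\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}]
Fix an integer $k\ge s$. The inequality $z^{2s}\le1+z^{2k}$, applied to $z=h_m|\nu|_\times$, gives
\begin{equation}\label{eq:interp}
h_m^{2s}J(u)\le C(V+h_m^{2k}J_k)(u).
\end{equation}
Now $1/v$ is the least value of $J(u)$ among functions in $\cN_m$ with $u(W_{m+1})=1$. Hence $m\lambda_m/v\le CZ_{m+1}$. Lemmas \ref{lem:up} and \ref{lem:card} then yield
\begin{equation}\label{eq:ui}
\bar v_m\asymp m\lambda_m,\qquad E(v/\bar v_m)^2\le C,\qquad E\{(\bar v_m/v)^21_{G_m}\}\le C .
\end{equation}

Write $\delta_{m,\nu}=E(R_{m,\nu}-R_{m+1,\nu})$, so that $\sum_\nu\delta_{m,\nu}=\bar v_m-\bar v_{m+1}$. Call a sequence of pairs $(m,\nu)$, with $m\to\infty$, \textit{regular} if for some constant $A$,
\begin{equation}\label{eq:reg}
\bar v_m-\bar v_{m+1}\le A\lambda_m,\qquad Q_m-Q_{m+1}\le A\lambda_m^2,\qquad
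\delta_{m,\nu}\le\frac{A}{m(\rho_\nu+\lambda_m^{-1})} .
\end{equation}
Steps 1--3 prove the theorem along regular sequences, with constants that may depend on $A$. Step 4 removes this restriction.

\medskip\noindent\textsc{Step 1} (Concentration of the prediction variance).
We use the Efron--Stein inequality in the following form \cite[Theorem 3.1]{blm13}. If $Y$ is a function of independent variables and $Y_i$ does not depend on the $i$th one, then $\operatorname{Var}Y\le\sum_iE(Y-Y_i)^2$. By (\ref{eq:upd}) and translation invariance,
\[
\operatorname{Var}v_{m+1}(x)\le(m+1)Eg(x)^4=(m+1)E\int g^4 .
\]
The univariate Sobolev inequality states that $\|f\|_4^2\le C\sum_j\max(1,|j|)^{1/2}|f_j|^2$. Apply it in each variable in turn, using Minkowski's integral inequality. Then apply H\"older's inequality and $J(g)=1$. This gives
\[
\|g\|_4^2\le C\sum_\nu|\nu|_\times^{1/2}|g_\nu|^2\le CV(g)^{1-1/(4s)} .
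\]
Lemma \ref{lem:up} and (\ref{eq:reg}) give $EV(g)^2\le A\lambda_m^2$. By Jensen's inequality and (\ref{eq:lam}),
\[
\operatorname{Var}v_{m+1}(x)\le Cm\lambda_m^{2-1/(2s)}\le\frac{C(m\lambda_m)^2}{(\log m)^{d-1}} .
\]
Also $E|v_m(x)-v_{m+1}(x)|\le A\lambda_m$. In view of (\ref{eq:ui}),
\begin{equation}\label{eq:conc}
E|v/\bar v_m-1|\to0 .
\end{equation}

\medskip\noindent\textsc{Step 2} (Replacement of the denominators).
Put $\lambda'=\bar v_m/(m+1)$, and for $\mu\in\Z^d$ put $r'_\mu=(\rho_\mu+1/\lambda')^{-1}$. Let $U$ be a symmetric function of $W_1,\ldots,W_{m+1}$ and let $U'$ be a function of $W_1,\ldots,W_m$, both with values in $[-1,1]$. Write $G=G_m$. By (\ref{eq:loo}), exchangeability and (\ref{eq:xi}),
\begin{align*}
&E\{1_GU(1-\rho_\mu R_{m+1,\mu})\}-E(U'R_{m,\mu})/\lambda'\\
&\qquad=(m+1)E\Bigl\{\xi_\mu\Bigl(\frac{1_GU}{v}-\frac{U'}{\bar v_m}\Bigr)\Bigr\}
=\frac{m+1}{\sqrt{\bar v_m}}E\Bigl(\frac{\xi_\mu}{\sqrt v}\,\zeta\Bigr),
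\end{align*}
where $\zeta=1_GU(\bar v_m/v)^{1/2}-U'(v/\bar v_m)^{1/2}$. All terms are integrable by (\ref{eq:xi}) and (\ref{eq:ui}). Put $\omega=(E\zeta^2)^{1/2}$. By (\ref{eq:xi}), the last expression is at most $\omega\{(m+1)\delta_{m,\mu}/\lambda'\}^{1/2}$ in modulus. Since $0\le\rho_\mu R_{m+1,\mu}\le1$, we conclude that
\begin{equation}\label{eq:key}
\Bigl|E\Bigl\{U'\Bigl(1-\frac{R_{m,\mu}}{r'_\mu}\Bigr)\Bigr\}\Bigr|
\le\rho_\mu\delta_{m,\mu}+E|U-U'|+\rmP(G^c)+\omega\Bigl\{\frac{(m+1)\delta_{m,\mu}}{\lambda'}\Bigr\}^{1/2}.
\end{equation}
If $E|U-U'|\to0$, then $\zeta\to0$ in probability by (\ref{eq:conc}). By (\ref{eq:ui}), $E\zeta^4$ is bounded. Hence $\omega\to0$ in that case.

\medskip\noindent\textsc{Step 3} (Identification of the limit).
First take $U=U'=1$, so that $\omega$ does not depend on $\mu$. Multiply (\ref{eq:key}) by $r'_\mu$ and sum over $\mu$. Note that $r'_\mu\le\min(1/\rho_\mu,\lambda')$, and put $\Sigma=\sum_\mu r'_\mu=\lambda'N(\lambda')$. The Cauchy--Schwarz inequality and (\ref{eq:reg}) give
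\[
|\Sigma-\bar v_m|\le A\lambda_m+\rmP(G^c)\Sigma+\omega\{(m+1)A\lambda_m\Sigma\}^{1/2}.
\]
Both $\Sigma$ and $\bar v_m$ have order $m\lambda_m$, so $\Sigma/\bar v_m\to1$. This says that $N(\lambda')/(m+1)\to1$. By (\ref{eq:lam}), $\lambda'/\lambda_m\to1$. Together with (\ref{eq:conc}), this gives
\begin{equation}\label{eq:lim1}
E|v_m(x)/(m\lambda_m)-1|\to0 .
\end{equation}

Next take $\mu=\nu$ and $\psi(z)=\max(1-z,-1)$ for $z\ge0$. Let
\[
U=\psi(R_{m+1,\nu}/r'_\nu),\qquad U'=\psi(R_{m,\nu}/r'_\nu).
\]
By (\ref{eq:reg}), $\delta_{m,\nu}\le Cr'_\nu/m$. Thus $\rho_\nu\delta_{m,\nu}$ and $E|U-U'|$ are $O(1/m)$, and $(m+1)\delta_{m,\nu}/\lambda'$ is bounded. The right side of (\ref{eq:key}) therefore tends to zero. Since $\psi(z)(1-z)=\min(|1-z|,|1-z|^2)$, we obtain $E|R_{m,\nu}/r'_\nu-1|\to0$. Because $\lambda'/\lambda_m\to1$,
\begin{equation}\label{eq:lim2}
E|(\rho_\nu+\lambda_m^{-1})R_{m,\nu}-1|\to0 .
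\end{equation}

\medskip\noindent\textsc{Step 4} (All sample sizes).
Fix $\theta\in(0,1/2)$ and any sequence $\nu=\nu_n$. The three decrements in (\ref{eq:reg}) are nonnegative and telescope. By Lemma \ref{lem:up}, the sum over $n/2\le m\le3n/2$ of
\[
\frac{\bar v_m-\bar v_{m+1}}{n\lambda_n}+\frac{Q_m-Q_{m+1}}{n\lambda_n^2}+(\rho_\nu+\lambda_n^{-1})\delta_{m,\nu}
\]
is bounded. Hence there are $m_-\in[(1-\theta)n,n]$ and $m_+\in[n,(1+\theta)n]$ that satisfy (\ref{eq:reg}) with $A=C/\theta$. Now
\[
R_{m_+,\nu}\le R_{n,\nu}\le R_{m_-,\nu},\qquad v_{m_+}(x)\le v_n(x)\le v_{m_-}(x),
\]
and $\lambda_{m_\pm}/\lambda_n=1+O(\theta)$ by (\ref{eq:lam}). Apply (\ref{eq:lim1}) and (\ref{eq:lim2}) at $m_\pm$, let $n\to\infty$, and then let $\theta\to0$. Since $\nu_n$ was arbitrary, both uniform limits follow.

The case $\nu=0$ gives $E|e_n^2/\lambda_n-1|\to0$. For $J=J_s$, (\ref{eq:count}) and (\ref{eq:Nexact}) show that $\lambda_n^{1/(2s)}/h_n$ converges to the expression in braces in (\ref{eq:const}).
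\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fool}]
As in Lemma \ref{lem:card}, the sample is contained in a Poisson process of intensity at most $2C_0n$, except with probability $e^{-cn}$. By adding independent points we make the intensity equal to $2C_0n$. It suffices to construct $F$ vanishing on this larger set.

Let $L=\lceil\sqrt n\rceil$. Cut the cube along the first coordinate into $2L$ equal slabs, and group them into $L$ pairs. In each pair, call one slab positive and the other negative. Rescale both to the unit cube and superpose their points. The result is a homogeneous Poisson process with mean size $2C_0n/L$. Its points $y_i$ carry independent uniform signs $\sigma_i$, which record their slabs.

Put $m=\lceil4C_0n/L\rceil$. With probability tending to one there are at most $m+1$ points. In that case add independent uniform points with independent signs, to make exactly $m+1$. Let $u_i$ be the minimizer defining $Z_i$ in Lemma \ref{lem:card}, with $m$ in place of $n$. It is real and does not depend on the signs. The function $u=\sum_i\sigma_iu_i$ satisfies $u(y_i)=\sigma_i$. Averaging over the signs removes the cross terms, so
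\[
E\{1_{G_m}(V+h_m^{2k}J_k)(u)\}=m^{-1}\sum_{i=1}^{m+1}E(Z_i1_{G_m})\le C .
\]
Call the pair \textit{good} if some real $u$ takes the value $\sigma_i$ at each of its points and satisfies $(V+h_m^{2k}J_k)(u)\le C_2$. For a large constant $C_2$, Markov's inequality shows that a pair is good with probability at least $1/2$. The pairs are independent. By Hoeffding's inequality, at least $L/4$ of them are good with probability at least $1-e^{-L/8}$.

Fix a smooth real $\chi_0$ with compact support in $(0,1)^d$ and $\int\chi_0=1$. On a good pair, in the rescaled coordinates, define
\[
F_0=\chi_0(1-u)\ \text{ on the positive slab},\qquad F_0=\chi_0(1+u)\ \text{ on the negative slab}.
\]
Set $F_0=0$ on the other pairs. Then $F_0$ vanishes at every point of the process. The terms involving $u$ cancel in the integral, so each good pair contributes $1/L$, and $\int F_0\ge1/4$. The pieces have disjoint compact supports. By (\ref{eq:der}) and the Leibniz rule,
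\[
V(F_0)\le C,\qquad J_k(F_0)\le C(L/h_m)^{2k}\le Ch_n^{-2k},
\]
because $Lm\asymp n$ and $\log m\asymp\log n$. Take $F=F_0/\int F_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:low}]
Fix an integer $k>s+1/2$. By (\ref{eq:interp}), the function in Theorem \ref{th:fool} has $J(F)\le Ch_n^{-2s}$. Part (i) follows from (\ref{eq:en}).

For (ii), let $f$ be a real centered Gaussian process, independent of the points, whose reproducing kernel Hilbert space has squared norm $t^{-2}(V+h_n^{2k}J_k)$. By (\ref{eq:count}) and $2k-2s>1$,
\[
EJ(f)=t^2\sum_\nu\frac{\rho_\nu}{1+(h_n|\nu|_\times)^{2k}}\le Ct^2h_n^{-2s}D(1/h_n)\le Ct^2h_n^{-2s}n .
\]
Choose $t^2=c\,h_n^{2s}/n$ with $c$ so small that $\rmP\{J(f)>1\}\le1/8$.

Given the data, $\int f$ is Gaussian. Its variance is the supremum of $(\int F)^2$ over the unit ball of the reproducing kernel Hilbert space, restricted to functions vanishing at the points. On the event of Theorem \ref{th:fool}, this is at least $t^2/C$. Any estimator then has error at least $c't$ with conditional probability at least $1/2$, for a constant $c'>0$. For large $n$, therefore,
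\[
\rmP\Bigl\{\Bigl|\hat I-\int f\Bigr|\ge c't,\ J(f)\le1\Bigr\}\ge1/4 .
\]
The supremum in (ii) is thus at least $(c't)^2/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disc}]
For $\varphi\in L_2([0,1]^d)$, put $f(x)=\int_{y\ge x}\varphi(y)\,dy$. Fubini's theorem gives
\begin{equation}\label{eq:hz}
\int\Delta_w\varphi=\sum_iw_if(W_i)-\int f .
\end{equation}
Take $F$ from Theorem \ref{th:fool} with $k=1$, and let $\varphi=(-1)^d\partial_1\cdots\partial_dF$. Then $f=F$ and $\|\varphi\|_2\le C/h_n$. The right side of (\ref{eq:hz}) equals $-1$ for every $w$, which proves the lower bound.

For the upper bound, let $\Theta$ apply the map $x\mapsto|2x-1|$ to each coordinate. It preserves the uniform distribution, so we may write $W_i=\Theta(\widetilde W_i)$ with $\widetilde W_i$ independent and uniform. The function $f\circ\Theta$ is periodic, has the same integral as $f$, and satisfies $J_1(f\circ\Theta)\le C\|\varphi\|_2^2$. Let $w$ be the optimal weights for the points $\widetilde W_i$ and the penalty $J_1$, and let $\tilde e_n$ be their error. Taking the supremum in (\ref{eq:hz}) over $\|\varphi\|_2\le1$ gives $\|\Delta_w\|_2\le C\tilde e_n$. Lemma \ref{lem:up} with $s=1$ and $\nu=0$ gives $E\tilde e_n^2\le Ch_n^2$.
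\end{proof}

\end{document}
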